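\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\,\mathrm{d}}

\title[A short proof of the AAP principle]{A short proof of the
Agmon-Allegretto-Piepenbrink principle for Borel potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buccheri, Orsina and Ponce showed that, for an arbitrary Borel potential $V$, a nontrivial nonnegative supersolution of $-\Delta+V$ on a Sobolev-connected component $D_i$ of the positivity set of the torsion function forces the form $\int_{D_i}(|\nabla\xi|^2+V\xi^2)$ to be nonnegative. We give a short proof of this theorem, of its weighted improvement and of the underlying decomposition into components. It uses no Green's functions, capacities or iteration schemes.
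\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a smooth bounded connected open set and let $V:\Omega\to[-\infty,+\infty]$ be a Borel function. We are concerned with the Dirichlet problem
\begin{equation}\label{eqDirichlet}
\left\{
\begin{alignedat}{2}
-\Delta u+Vu&=\mu&&\quad\text{in $\Omega$,}\\
u&=0&&\quad\text{on $\partial\Omega$,}
\end{alignedat}
\right.
\end{equation}
where $\mu$ is a finite signed Borel measure. By a \emph{distributional solution} we mean a function $u\in W_0^{1,1}(\Omega)$, with $Vu\in L^1(\Omega)$, that satisfies the equation against test functions in $C_c^\infty(\Omega)$.

According to the Agmon-Allegretto-Piepenbrink (AAP) principle, a positive supersolution makes the quadratic form of $-\Delta+V$ nonnegative; see \cite{Simon} for the Kato class, \cite{LP} for locally summable potentials and \cite{LSV} for strongly local Dirichlet forms. A general Borel potential may cut $\Omega$ into regions that do not interact, and the principle has to be stated on each of them. To describe these regions, set
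\[
X\vcentcolon=W_0^{1,2}(\Omega)\cap L^2(\Omega;V^+\dif x),
\]
let $\zeta_1$ be the \emph{torsion function}, that is, the minimizer in $X$ of $\frac12\int_\Omega(|\nabla\xi|^2+V^+\xi^2)-\int_\Omega\xi$, and let
\[
S\vcentcolon=\{\widehat{\zeta_1}=0\}.
\]
Here $\widehat v$ is the precise representative of $v$: one says that $x$ is a Lebesgue point of $v$, and writes $\widehat v(x)=c$, when $\fint_{B_r(x)}|v-c|\to0$ as $r\to0$.

Following Orsina and Ponce \cite{OP}, a set is \emph{Sobolev-open} if it equals $\{\widehat v>0\}$ for some nonnegative $v\in W_0^{1,2}(\Omega)$ having every point of $\Omega$ as a Lebesgue point. Such a set is \emph{Sobolev-connected} if it is not the union of two disjoint nonempty Sobolev-open sets. There is a unique finite or countable partition
\begin{equation}\label{eqDecomposition}
\Omega\setminus S=\bigcup_{i\in I}D_i
\end{equation}
into nonempty sets that are Sobolev-open and Sobolev-connected. This fact is due to \cite{OP} and is proved anew in Section~\ref{sectionLocalization}.

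Our purpose is to give a short proof of the main theorem of Buccheri, Orsina and Ponce \cite[Theorem~1.2 and Lemma~4.4]{BOP}:

\begin{theorem}\label{theoremAAP}
Every $\xi\in X$ vanishes almost everywhere in $S$. Moreover, let $i\in I$ and let $u\ge0$ be a distributional solution of \eqref{eqDirichlet} with $\mu\ge0$ in $D_i$. If $\int_{D_i}u>0$, then for every $\xi\in X$ we have $V\xi^2\in L^1(D_i)$ and
\[
\int_{D_i}(|\nabla\xi|^2+V\xi^2)\ge0.
\]
\end{theorem}

No sign is imposed on $\mu$ outside $D_i$. The same argument gives the weighted improvement \cite[Theorem~1.3]{BOP}:

\begin{theorem}\label{theoremWeight}
Let $i\in I$ and let $u\ge0$ be a distributional solution of \eqref{eqDirichlet} with $\mu\ge0$ in $D_i$. If $\mu(D_i)>0$, then there is a measurable function $w_i:D_i\to(0,+\infty)$ such that
\[
\int_{D_i}(|\nabla\xi|^2+V\xi^2)\ge\int_{D_i}w_i\xi^2
\quad\text{for every $\xi\in X$.}
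\]
\end{theorem}

The proof in \cite{BOP} draws on the theory developed in \cite{OP}: Green's functions of $-\Delta+V^+$, their positivity and orthogonality, a representation formula for measure data, and a nonlinear comparison principle. These feed a monotone iteration that yields Theorem~\ref{theoremWeight}, and Theorem~\ref{theoremAAP} is then obtained by perturbing the potential.

We need none of these steps. We write $V=W-U$ with
\[
W\vcentcolon=V^++1\quad\text{and}\quad U\vcentcolon=V^-+1,
\]
and apply the operator $R=(-\Delta+W)^{-1}$ to bounded functions only. The main observation is that the family of sets $\{Rf>0\}$, with $f\ge0$, is closed under complementation in $\Omega\setminus S$. This follows from one test function and the symmetry of $R$. Together with the continuity of Sobolev functions along lines, it gives both the decomposition \eqref{eqDecomposition} and the strong maximum principle in $D_i$. Picone's inequality for the functions $R(\min\{Uu,n\}\chi_{D_i})$ then proves the two theorems at once, with an explicit weight.

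Several ingredients come from earlier work, although we prove them below. The duality identity of Section~\ref{sectionDuality} is due to Malusa and Orsina \cite{MO}; for this identity, the truncation of the potential and the existence of precise representatives, see also \cite[Sections~2 and~3]{OP}. Lemma~\ref{lemmaComplement} starts from the classical domination principle of potential theory and takes the place of the comparison and orthogonality principles of \cite{OP}. The sets it deals with are pointwise versions of the invariant sets of a Dirichlet form \cite[Section~1.6]{FOT}. Lemma~\ref{lemmaLocalization} uses the known idea that quasi-open sets are open along almost every curve, see \cite[Section~3]{BBL}, and should be compared with \cite[Lemma~2.9]{FMZ}. Picone's inequality is classical and is also used in \cite[Lemma~2.3]{BOP}. For its application to excessive functions and resolvents, see \cite{Fitzsimmons,Schmidt}.

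\section{Duality for the shifted potential}\label{sectionDuality}

Fix $N<p<\infty$. Besides the weak maximum principle and the usual calculus in Sobolev spaces, we use two textbook results:
\begin{enumerate}
\item[(A)] If $c\in L^\infty(\Omega)$ is nonnegative and $f\in L^p(\Omega)$, then $-\Delta z+cz=f$ has a unique solution $z\in W^{2,p}(\Omega)\cap W_0^{1,p}(\Omega)\subset C^1(\overline\Omega)$, and $\|z\|_{L^\infty}\le C\|f\|_{L^p}$ with $C$ independent of $f$; see \cite[Theorem~9.15 and Lemma~9.17]{GT}.
\item[(B)] The precise representative of a function in $W^{1,2}(\Omega)$ is locally absolutely continuous in $\Omega$ along almost every line parallel to a coordinate axis, with partial derivatives in $L^2(\Omega)$. Conversely, a function in $L^2(\Omega)$ with these properties belongs to $W^{1,2}(\Omega)$; see \cite[Section~4.9.2]{EG}.
\end{enumerate}

Functions having every point of $\Omega$ as a Lebesgue point are identified from now on with their precise representatives. They are stable under pointwise linear combinations, maxima and minima, and \emph{an inequality between two of them that holds almost everywhere holds everywhere}. In particular, Sobolev-open sets are stable under finite unions and intersections, and the nonempty ones have positive Lebesgue measure.

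The space $X$ is a Hilbert space for the inner product
\[
a(\xi,\eta)\vcentcolon=\int_\Omega(\nabla\xi\cdot\nabla\eta+W\xi\eta),
\]
with the convention $0\cdot\infty=0$. For $f\in L^\infty(\Omega)$, define $Rf\in X$ by
\begin{equation}\label{eqR}
a(Rf,\eta)=\int_\Omega f\eta\quad\text{for every $\eta\in X$.}
\end{equation}
The operator $R$ is linear and, since $a$ is symmetric,
\begin{equation}\label{eqSymmetry}
\int_\Omega g\,Rf=\int_\Omega f\,Rg\quad\text{for every $f,g\in L^\infty(\Omega)$.}
\end{equation}

\begin{proposition}\label{propositionDuality}
Let $f\in L^\infty(\Omega)$ be nonnegative. Then every point of $\Omega$ is a Lebesgue point of $Rf$ and, with $C>0$ independent of $f$,
\begin{equation}\label{eqBound}
0\le Rf\le C\|f\|_{L^p}\quad\text{in $\Omega$.}
\end{equation}
Moreover, every distributional solution $u$ of \eqref{eqDirichlet} satisfies
\begin{equation}\label{eqDuality}
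\int_\Omega uf=\int_\Omega Rf\dif\mu+\int_\Omega Uu\,Rf.
\end{equation}
\end{proposition}

\begin{proof}
For each integer $k\ge0$, let $W_k\vcentcolon=\min\{W,k\}$ and let $z_k$ be the solution of $-\Delta z_k+W_kz_k=f$ given by (A). By the weak maximum principle,
\[
0\le z_{k+1}\le z_k\le z_0\le C\|f\|_{L^p},
\]
so $(z_k)$ converges at every point to a Borel function $z$.

The functions $z_0-z_k$ are continuous and superharmonic, as $-\Delta(z_0-z_k)=W_kz_k\ge0$. Their nondecreasing limit $h=z_0-z$ is therefore lower semicontinuous and satisfies $\fint_{B_r(x)}h\le h(x)$ whenever $B_r(x)\Subset\Omega$. Hence, for every $x\in\Omega$,
\[
\fint_{B_r(x)}|h-h(x)|\le2\fint_{B_r(x)}(h(x)-h)^+\to0\quad\text{as $r\to0$.}
\]
Thus every point is a Lebesgue point of $z$, and $\widehat z=z$.

We check that $z=Rf$. Since $\int_\Omega|\nabla z_k|^2\le\int_\Omega fz_0$, we have $z_k\rightharpoonup z$ in $W_0^{1,2}(\Omega)$. Let $J(\xi)\vcentcolon=\frac12a(\xi,\xi)-\int_\Omega f\xi$, and let $J_k\le J$ be the same functional with $W_k$ in place of $W$. As $W_kz_k^2\ge W_kz^2\uparrow Wz^2$ and $z_k$ minimizes $J_k$ in $W_0^{1,2}(\Omega)$,
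\[
J(z)\le\liminf_{k\to\infty}J_k(z_k)\le J(\xi)\quad\text{for every $\xi\in X$.}
\]
So $z$ belongs to $X$ and minimizes $J$, which means that $z=Rf$.

By mollification, the identity $\int_\Omega(\nabla u\cdot\nabla\varphi+Vu\varphi)=\int_\Omega\varphi\dif\mu$ holds for every Lipschitz function $\varphi$ with compact support in $\Omega$. Taking $\varphi=(z_k-\epsilon)^+$ and letting $\epsilon\to0$, we see that it holds for $\varphi=z_k$. Since $u\in W_0^{1,1}(\Omega)$ and both $\nabla z_k$ and $\Delta z_k$ are bounded, we also have $\int_\Omega\nabla u\cdot\nabla z_k=\int_\Omega u(f-W_kz_k)$. Therefore,
\[
\int_\Omega uf+\int_\Omega(W-W_k)uz_k=\int_\Omega z_k\dif\mu+\int_\Omega Uuz_k.
\]
The functions $Wu$ and $Uu$ are summable, and $z_k\to Rf$ boundedly at every point. Dominated convergence gives \eqref{eqDuality}.
\end{proof}

The first assertion of the proposition used only that $W$ is a nonnegative Borel function. With $V^+$ in place of $W$, it shows that $\zeta_1$ is nonnegative and bounded. The Euler-Lagrange equation of $\zeta_1$ can be written as $\zeta_1=R(1+\zeta_1)$, whence $R1\le\zeta_1\le(1+\|\zeta_1\|_{L^\infty})R1$ in $\Omega$. Since $Rf\le\|f\|_{L^\infty}R1$, we obtain
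\begin{equation}\label{eqS}
\{Rf>0\}\subset\{R1>0\}=\Omega\setminus S
\quad\text{for every nonnegative $f\in L^\infty(\Omega)$.}
\end{equation}

\section{Localization and positivity on \texorpdfstring{$D_i$}{Di}}\label{sectionLocalization}

The measure $\mu$ may be singular, so we need to know the sign of $Rf$ at every point in order to use \eqref{eqDuality}. This is the content of the following

\begin{proposition}\label{propositionPositivity}
The partition \eqref{eqDecomposition} exists and is unique. If $f\in L^\infty(\Omega)$ is nonnegative, vanishes outside $D_i$ and satisfies $\int_{D_i}f>0$, then
\begin{equation}\label{eqPositivity}
\{Rf>0\}=D_i.
\end{equation}
\end{proposition}

We prove one lemma for each inclusion in \eqref{eqPositivity}.

\begin{lemma}\label{lemmaComplement}
If $f\in L^\infty(\Omega)$ is nonnegative and $A=\{Rf>0\}$, then
\[
\{R\chi_{\Omega\setminus A}>0\}=(\Omega\setminus S)\setminus A.
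\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemmaComplement}]
Take $M>0$ with $R1\le M$. Given $\epsilon>0$, let $A_\epsilon\vcentcolon=\{Rf>\epsilon\}$ and
\[
y\vcentcolon=R\chi_{A_\epsilon}-\frac M\epsilon Rf.
\]
The function $y^+\in X$ vanishes in $A_\epsilon$. Hence, by \eqref{eqR},
\[
a(y^+,y^+)=a(y,y^+)=\int_{A_\epsilon}y^+-\frac M\epsilon\int_\Omega fy^+\le0.
\]
Thus $y\le0$ everywhere, and in particular $R\chi_{A_\epsilon}=0$ in $\Omega\setminus A$. By \eqref{eqBound}, $R\chi_{A_\epsilon}\to R\chi_A$ uniformly as $\epsilon\to0$. So $R\chi_A=0$ in $\Omega\setminus A$, that is,
\[
R\chi_{\Omega\setminus A}=R1\quad\text{in $\Omega\setminus A$.}
\]
In view of \eqref{eqS}, it remains to see that $R\chi_{\Omega\setminus A}=0$ in $A$. By \eqref{eqSymmetry},
\[
\int_AR\chi_{\Omega\setminus A}=\int_{\Omega\setminus A}R\chi_A=0.
\]
Hence $\min\{Rf,R\chi_{\Omega\setminus A}\}$ vanishes almost everywhere, and then everywhere.
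\end{proof}

\begin{lemma}\label{lemmaLocalization}
Let $O$ be a member of a finite or countable partition of $\Omega\setminus S$ into Sobolev-open sets. If $f\in L^\infty(\Omega)$ is nonnegative, vanishes outside $O$ and satisfies $\int_Of>0$, then
\[
\emptyset\ne\{Rf>0\}\subset O.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemmaLocalization}]
Let $z\vcentcolon=Rf$. By \eqref{eqSymmetry} and \eqref{eqS}, we have $\int_\Omega z=\int_Of\,R1>0$, and $z=0$ in $S$. Write the members of the partition as $O_j=\{v_j>0\}$, with $v_j$ as in the definition of a Sobolev-open set.

We claim that $z\chi_O\in X$. By (B), along almost every line parallel to an axis, $z$ and all the $v_j$ are locally absolutely continuous in $\Omega$. For every segment $[s,t]\subset\Omega$ of such a line,
\begin{equation}\label{eqSegment}
|(z\chi_O)(s)-(z\chi_O)(t)|\le\int_{[s,t]}|z'|,
\end{equation}
where $z'$ is the derivative along the line. This is clear unless exactly one endpoint, say $s$, lies in $O$. In that case the disjoint relatively open sets $O_j\cap[s,t]$ cannot cover the segment, which is connected. So the segment contains a point $r\in S$, the left-hand side equals $z(s)-z(r)$, and \eqref{eqSegment} follows. By \eqref{eqSegment} and (B), we have $z\chi_O\in W^{1,2}(\Omega)$. Since $0\le z\chi_O\le z\in X$, the claim holds.

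Now take $\eta\vcentcolon=z-z\chi_O\in X$ in \eqref{eqR}. The gradient of a Sobolev function vanishes almost everywhere on its zero set, so $\nabla\eta=\chi_{\Omega\setminus O}\nabla z$ and
\[
a(\eta,\eta)=a(z,\eta)=\int_\Omega f\eta=0.
\]
Thus $z=0$ almost everywhere outside $O$. For each $O_j\ne O$, the function $\min\{z,v_j\}$ then vanishes almost everywhere, hence everywhere. Therefore $z=0$ at every point of $O_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propositionPositivity}]
We first prove \eqref{eqPositivity} for any partition as in \eqref{eqDecomposition}. By Lemma~\ref{lemmaLocalization}, $A\vcentcolon=\{Rf>0\}$ is a nonempty Sobolev-open subset of $D_i$. By Lemma~\ref{lemmaComplement}, $D_i\setminus A$ is Sobolev-open as well. Since $D_i$ is Sobolev-connected, $A=D_i$.

Uniqueness follows: if members $D$ and $D'$ of two such partitions meet, then $D\cap D'$ has positive measure and $D=\{R\chi_{D\cap D'}>0\}=D'$.

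For existence, let $\mathcal A$ be the family of the sets $\{Rf>0\}$ with $0\le f\le1$. It is closed under countable unions, because $R(\sum_{n\ge1}2^{-n}f_n)=\sum_{n\ge1}2^{-n}Rf_n$ at every point by \eqref{eqBound}. By Lemma~\ref{lemmaComplement}, it is thus a $\sigma$-algebra on $\Omega\setminus S$. Its nonempty members are Sobolev-open and so have positive measure.

Given $x\in\Omega\setminus S$, there is a set $D\in\mathcal A$ of least measure among those containing $x$, namely the intersection of a minimizing sequence. For any $A\in\mathcal A$, one of the sets $D\cap A$ and $D\setminus A$ contains $x$, so the other has measure zero and is empty. Hence $D$ is an atom of $\mathcal A$. The atoms therefore partition $\Omega\setminus S$, and there are at most countably many since they have positive measure. Finally, suppose that an atom $D$ is the union of disjoint nonempty Sobolev-open sets $O$ and $O'$. Lemma~\ref{lemmaLocalization}, applied to the partition formed by $O$, $O'$ and the other atoms, shows that $\{R\chi_O>0\}\in\mathcal A$ is a nonempty proper subset of $D$. This is impossible, so $D$ is Sobolev-connected.
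\end{proof}

\section{Proofs of Theorems~\ref{theoremAAP} and~\ref{theoremWeight}}\label{sectionProofs}

We need Picone's inequality in the following form:

\begin{lemma}\label{lemmaPicone}
If $f\in L^\infty(\Omega)$ is nonnegative, $\xi\in X$ and $\epsilon>0$, then
\[
\int_\Omega\frac{f\xi^2}{Rf+\epsilon}\le\int_{\{Rf>0\}}(|\nabla\xi|^2+W\xi^2).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemmaPicone}]
By truncation and monotone convergence, we may assume that $\xi$ is bounded. Let $z\vcentcolon=Rf$ and take $\eta\vcentcolon=\xi^2/(z+\epsilon)\in X$ in \eqref{eqR}. The integrand of $a(z,\eta)$ vanishes almost everywhere in $\{z=0\}$, and it equals
\[
|\nabla\xi|^2-\Bigl|\nabla\xi-\frac{\xi\nabla z}{z+\epsilon}\Bigr|^2+\frac{z}{z+\epsilon}W\xi^2
\le|\nabla\xi|^2+W\xi^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremAAP}]
Let $\xi\in X$. Lemma~\ref{lemmaPicone} with $f=1$ gives $\int_S\xi^2\le\epsilon\,a(\xi,\xi)$ for every $\epsilon>0$. Hence $\xi=0$ almost everywhere in $S$.

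For $n\ge1$, let
\[
g_n\vcentcolon=\min\{Uu,n\}\chi_{D_i}
\quad\text{and}\quad
v\vcentcolon=\lim_{n\to\infty}Rg_n,
\]
the sequence $(Rg_n)$ being nondecreasing. Since $U\ge1$ and $\int_{D_i}u>0$, Proposition~\ref{propositionPositivity} gives $\{Rg_n>0\}=D_i$. In particular, $v>0$ in $D_i$.

Let $E\subset D_i$ be a Borel set of positive Lebesgue measure, so that $\{R\chi_E>0\}=D_i$. By \eqref{eqSymmetry} and monotone convergence, $\int_{D_i}Uu\,R\chi_E=\int_Ev$. Thus \eqref{eqDuality} with $f=\chi_E$ reads
\begin{equation}\label{eqComparison}
\int_Eu=\int_{D_i}R\chi_E\dif\mu+\int_Ev.
\end{equation}
As $\mu\ge0$ in $D_i$ and $E$ is arbitrary, we get $0<v\le u$ almost everywhere in $D_i$.

We now apply Lemma~\ref{lemmaPicone} with $f=g_n$ and use that $Rg_n\le v$. Letting $n\to\infty$ and $\epsilon\to0$, we obtain by monotone convergence
\[
\int_{D_i}U\,\frac uv\,\xi^2\le\int_{D_i}(|\nabla\xi|^2+W\xi^2)<\infty.
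\]
Since $u/v\ge1$, the function $U\xi^2$ is summable in $D_i$, and then so is $V\xi^2$. Subtracting $\int_{D_i}U\xi^2$ from both sides, we conclude that
\begin{equation}\label{eqExplicit}
\int_{D_i}(|\nabla\xi|^2+V\xi^2)\ge\int_{D_i}U\,\frac{u-v}{v}\,\xi^2\ge0.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremWeight}]
Since $\mu(D_i)>0$, Proposition~\ref{propositionPositivity} shows that
\[
\int_\Omega R\chi_E\dif\mu=\int_{D_i}R\chi_E\dif\mu>0
\]
for every Borel set $E\subset D_i$ of positive Lebesgue measure. Taking $f=\chi_{D_i}$ in \eqref{eqDuality}, we get $\int_{D_i}u>0$, so the previous proof applies. Identity \eqref{eqComparison} now gives $0<v<u$ almost everywhere in $D_i$. As $Uu\in L^1(\Omega)$, the weight
\[
w_i\vcentcolon=(1+V^-)\,\frac{u-v}{v}
\]
in \eqref{eqExplicit} is positive and finite almost everywhere in $D_i$. We set it equal to $1$ on the remaining negligible set.
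\end{proof}

The constant added to $V^+$ and $V^-$ is what makes $w_i$ positive where $V^-$ vanishes. Its effect is already visible for the Laplacian:

\begin{example}
Let $V=0$, so that $S=\emptyset$ and $\Omega$ is the only component. Take a positive first Dirichlet eigenfunction $u$ of $-\Delta$, with eigenvalue $\lambda_1$, and $\mu=\lambda_1u\dif x$. Then $v=Ru=u/(\lambda_1+1)$ and $w_i=\lambda_1$. In this case \eqref{eqExplicit} is the Poincar\'e inequality with its best constant.
\end{example}

\end{document}
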